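\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\wto}{\rightharpoonup}

\title[Lack of compactness and circular means]
{Lack of compactness in the 2D critical Sobolev embedding, a proof by circular means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bahouri, Majdoub and Masmoudi which describes, by means of concentrations of Moser type, the lack of compactness of the embedding of $H^1(\R^2)$ in the Orlicz space $\cL(\R^2)$. The proof rests on means over circles. Chebyshev's inequality shows that a sequence which is not small in $\cL$ has a large mean on some small circle. The radius of this circle gives a scale, its center gives a core, and the means on the concentric circles give a profile. The orthogonality of the decomposition is then reduced to the triangle inequality in the plane. No symmetrization, capacity or Fourier analysis is needed, and the radial case is not assumed.
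\end{abstract}

\keywords{Trudinger-Moser inequality, Orlicz space, lack of compactness, profile decomposition, circular means.}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The critical Sobolev embedding in dimension two}

A function of $H^1(\R^2)$ lies in $L^p(\R^2)$ for every finite $p\geq 2$, yet it may be unbounded. What replaces boundedness is the exponential integrability of its square, discovered in particular by N.~Trudinger \cite{Tru} and made sharp by J.~Moser \cite{M}. On the whole plane it takes the following form, due to B.~Ruf \cite{Ruf}.

\begin{prop}\label{TM}
The number
$$
\kappa:=\sup_{\|u\|_{H^1}\leq 1}\ \int_{\R^2}\big(\e^{4\pi|u|^2}-1\big)\,dx
$$
is finite.
\end{prop}

The function space attached to this inequality is an Orlicz space.

\begin{defi}
For a measurable function $u$ on a measurable set $\Omega\subset\R^2$, let
$$
\|u\|_{\cL(\Omega)}:=\inf\Big\{\lambda>0;\ \int_{\Omega}\big(\e^{|u|^2/\lambda^2}-1\big)\,dx\leq\kappa\Big\}.
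$$
This is a norm on the space $\cL(\Omega)$ of functions for which it is finite. We write $\cL$ for $\cL(\R^2)$.
\end{defi}

Proposition \ref{TM} thus gives
\begin{equation}\label{embed}
\|u\|_{\cL}\leq\frac{1}{\sqrt{4\pi}}\,\|u\|_{H^1}.
\end{equation}
We shall use \eqref{embed} only to know that bounded sequences of $H^1$ are bounded in $\cL$. The values of the constants play no role.

\subsection{Earlier work on the lack of compactness in the Orlicz space}\label{earlier}

Compactness in \eqref{embed} can fail because mass escapes to infinity. As P.-L.~Lions \cite{Lions} showed, it can also fail by concentration. The model is Moser's family
$$
f_\alpha(x)=\sqrt{\frac{\alpha}{2\pi}}\;\mathbf{L}\Big(\frac{-\log|x|}{\alpha}\Big),
\qquad \mathbf{L}(s)=\min\big(\max(s,0),1\big),
$$
which, as $\alpha\to\infty$, tends to $0$ weakly in $H^1$ but not in the norm of $\cL$.

For the critical embeddings in Lebesgue spaces, S.~Solimini \cite{So} and P.~G\'erard \cite{Ge} described all the ways in which compactness can fail by a decomposition into profiles. H.~Bahouri, M.~Majdoub and N.~Masmoudi obtained such a decomposition for \eqref{embed}, first for radial sequences \cite{BMM1} and then in general \cite{BMM2}; see \cite{BZ} for related Orlicz spaces. We know of three approaches to the nonradial problem.

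\medskip
\noindent$\bullet$ In \cite{BMM2}, the scales are found by applying the radial theorem to the Schwarz symmetrization of the sequence. A truncation isolates one scale. Capacity estimates then locate a core and bound the profile from below. The orthogonality of the parameters and that of the energies are established by two further computations.

\noindent$\bullet$ Adimurthi and C.~Tintarev \cite{AT} treat $H^1_0$ of a bounded domain. They apply an abstract decomposition theorem to the isometries $u\mapsto j^{-1/2}u(\zeta+z^j)$, and control the remainder by combining symmetrization, the radial theory and averages over discs. In the arXiv version of that work, concentrations with comparable scales are separated through the limits of their cores. Condition \eqref{caseII} below, which allows the cores to merge, does not appear there.

\noindent$\bullet$ H.~Bahouri and G.~Perelman \cite{BP} treat $H^N(\R^{2N})$ by Fourier analysis. They extract the scales with a theorem of \cite{Ge}, and run a second extraction inside each scale. This yields profiles depending on an angular variable, which are averaged over the sphere and finally converted into concentrations of Moser type. Each of these stages produces an error that has to be estimated in $\cL$.

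\subsection{Main result}

Our purpose is to prove the main theorem of \cite{BMM2} by a single extraction, carried out directly on the given sequence. We keep the vocabulary of that paper.

\begin{defi}\label{ortho}
We call \emph{scale} a sequence $\underline\alpha=(\alpha_n)$ in $]0,\infty[$ with $\alpha_n\to\infty$, \emph{core} a sequence $\underline x=(x_n)$ in $\R^2$, and \emph{profile} an element of
$$
\cP:=\big\{\psi\in L^2(\R,\e^{-2s}ds);\ \psi'\in L^2(\R),\ \psi=0\mbox{ on }]-\infty,0]\big\}.
$$
Two triplets $(\underline\alpha,\underline x,\psi)$ and $(\underline\beta,\underline y,\varphi)$ are \emph{orthogonal} if the scales are orthogonal, meaning that
\begin{equation}\label{caseI}
\big|\log(\beta_n/\alpha_n)\big|\to\infty,
\end{equation}
or else if $\underline\beta=\underline\alpha$ and
\begin{equation}\label{caseII}
\frac{-\log|x_n-y_n|}{\alpha_n}\to a\in[0,\infty[,
\quad\mbox{one of $\psi$, $\varphi$ being zero on }]-\infty,a[.
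\end{equation}
\end{defi}

\begin{thm}[Bahouri-Majdoub-Masmoudi]\label{main}
Assume that $(u_n)$ is bounded in $H^1(\R^2)$, that $u_n\wto0$, that $A_0:=\limsup_{n\to\infty}\|u_n\|_{\cL}>0$, and that
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \limsup_{n\to\infty}\|u_n\|_{\cL(|x|>R)}=0.
\end{equation}
Then one can find a subsequence, and pairwise orthogonal triplets $(\underline\alpha^{(j)},\underline x^{(j)},\psi^{(j)})$, $j\geq1$, for which the remainders defined by
\begin{equation}\label{decomp}
u_n(x)=\sum_{j=1}^{\ell}\sqrt{\frac{\alpha_n^{(j)}}{2\pi}}\;
\psi^{(j)}\bigg(\frac{-\log|x-x_n^{(j)}|}{\alpha_n^{(j)}}\bigg)+\rr_n^{(\ell)}(x)
\end{equation}
satisfy
\begin{equation}\label{small}
\lim_{\ell\to\infty}\ \limsup_{n\to\infty}\|\rr_n^{(\ell)}\|_{\cL}=0
\end{equation}
and, for each $\ell\geq1$,
\begin{equation}\label{energy}
\|\nabla u_n\|_{L^2}^2=\sum_{j=1}^{\ell}\|{\psi^{(j)}}'\|_{L^2}^2+\|\nabla\rr_n^{(\ell)}\|_{L^2}^2+o(1),\qquad n\to\infty.
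\end{equation}
\end{thm}

\begin{rems}\quad\\
\noindent$\bullet$ The proof is short because one object serves two purposes. Circular means approximate a function of $H^1$ well enough to control its Orlicz norm (Proposition \ref{extract}). They also give an exact formula for the adjoint of the map which sends a profile to its concentration. Hence the profiles arise at once in their final form, and \eqref{energy} follows by expanding a square.

\noindent$\bullet$ Several ingredients come from earlier work. Locating a core by comparing a function with its local averages on a level set is an idea of \cite{AT}, where the level is first found by symmetrization. Letting the radius of the average depend on the level is a classical way of proving Sobolev inequalities, see \cite{BCLS,Le}. The argument by contradiction and dominated convergence is that of the radial case \cite{BMM1}, and the profiles of \cite{BMM2} are already limits of angular means. The induction follows the scheme of \cite{Ge}. The test against a truncated profile in Paragraph \ref{orthostep} is used, in Fourier variables, in \cite{BP}. Finally, the quantity $\min(s,a)$ in Lemma \ref{inter} is familiar from the covariance of the circle averages of the Gaussian free field, see \cite{DS}. Our contribution is to observe that Proposition \ref{extract} and Lemma \ref{inter}, each proved in a few lines, suffice for the whole theorem.

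\noindent$\bullet$ To illustrate \eqref{caseII}, take $u_n=f_{\alpha_n}+f_{\alpha_n}(\cdot-y_n)$ with $|y_n|=\e^{-a\alpha_n}$ and $0<a<1$. By \eqref{move} below, the part $\min(\mathbf L,a)$ of the second profile can be moved to the core $0$ at the cost of an error tending to $0$ in $H^1$. One obtains the profiles $\mathbf L+\min(\mathbf L,a)$ at $0$ and $\mathbf L-\min(\mathbf L,a)$ at $y_n$, and the latter vanishes for $s<a$.
\end{rems}

\subsection{Layout of the paper}

Theorem \ref{main} is proved in Section \ref{proof}. Appendix~A verifies the elementary properties of circular means and concentrations that we use. Appendix~B shows how the proof adapts when compactness at infinity is only known in $L^2$.

Apart from \eqref{embed}, we rely only on textbook facts, such as the density of $\cD=C_c^\infty$ in $H^1(\R^2)$, the trace theorem on a circle and Rellich's theorem. Functions may be real or complex valued. We identify $\R^2$ with the complex plane and write $|E|$ for the Lebesgue measure of $E$. The letter $C$ stands for constants that do not depend on $n$.

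\section{Proof of the main theorem}\label{proof}

\subsection{From the radial case to circular means}

For a radial sequence, a scale is obtained in \cite{BMM1} by finding $t_n\to\infty$ such that $u_n$ has size $\sqrt{t_n}$ on the circle $|x|=\e^{-t_n}$. We do the same in general, letting the center vary and replacing the value on the circle by the mean
$$
M_tv(x):=\frac1{2\pi}\int_0^{2\pi}v\big(x+\e^{-t}\e^{i\theta}\big)\,d\theta,\qquad t\geq0.
$$
By the trace theorem, $M_tv(x)$ is defined for every $v\in H^1(\R^2)$ and every $x\in\R^2$, and
\begin{equation}\label{trace}
\sup_{x\in\R^2}|M_tv(x)|\leq C_t\|v\|_{H^1}.
\end{equation}

The map $\psi\mapsto\psi'$ is a bijection from $\cP$ onto $L^2(]0,\infty[)$, so $\cP$ is a Hilbert space for the norm $\|\psi\|_{\cP}:=\|\psi'\|_{L^2}$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{holder}
|\psi(s)-\psi(t)|\leq|s-t|^{1/2}\,\|\psi\|_{\cP}.
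\end{equation}
We have $\psi(s)=(\psi',\mathbf 1_{]0,s[})_{L^2}$ for $s>0$, and step functions are dense in $L^2$. Therefore weak convergence in $\cP$ implies pointwise convergence, and conversely a bounded sequence of $\cP$ converges weakly to $\psi\in\cP$ as soon as it converges to $\psi$ on a dense subset of $]0,\infty[$.

For $\alpha>0$, $x\in\R^2$, $\psi\in\cP$ and $v\in H^1(\R^2)$, we set
\begin{align}
T_{\alpha,x}\psi\,(z)&:=\sqrt{\frac{\alpha}{2\pi}}\;\psi\Big(\frac{-\log|z-x|}{\alpha}\Big),\notag\\
T^*_{\alpha,x}v\,(s)&:=\sqrt{\frac{2\pi}{\alpha}}\;\big(M_{\alpha s}v(x)-M_0v(x)\big),\qquad s\geq0,\label{Tstar}
\end{align}
the second function being extended by $0$ for $s<0$. The elementary concentration $T_{\alpha,x}\psi$ vanishes outside the unit ball centered at $x$. The following facts are checked in Appendix~A.

\begin{lem}\label{basic}
With $T=T_{\alpha,x}$ and $T^*=T^*_{\alpha,x}$, the following properties hold.
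\begin{enumerate}
\item[(i)] $\|v-M_tv\|_{L^2}\leq\e^{-t}\|\nabla v\|_{L^2}$ for all $t\geq0$.
\item[(ii)] For $\mu>0$, let $\psi_\mu(s):=\mu^{-1/2}\psi(\mu s)$. Then $T\psi=T_{\mu\alpha,x}\psi_\mu$, and $\psi_\mu\to0$ locally uniformly on $\R$ as $|\log\mu|\to\infty$.
\item[(iii)] $T\psi\in H^1(\R^2)$ and $\|\nabla T\psi\|_{L^2}=\|\psi\|_{\cP}$. The norm $\|T\psi\|_{L^2}$ does not depend on $x$ and tends to $0$ as $\alpha\to\infty$.
\item[(iv)] $T^*v\in\cP$ and $(\nabla v,\nabla T\psi)_{L^2}=(T^*v,\psi)_{\cP}$. Moreover $\|T^*v\|_{\cP}\leq\|\nabla v\|_{L^2}$ and $T^*T\psi=\psi$.
\end{enumerate}
\end{lem}

The proof of Theorem \ref{main} has three steps. We first find a circle on which the mean is large. We next compute the circular means of an elementary concentration. We then subtract concentrations one at a time.

\subsection{Extraction of a scale and a core}

\begin{prop}\label{extract}
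Let $(v_n)$ be bounded in $H^1(\R^2)$ with $v_n\wto0$. Suppose that $\limsup_{n\to\infty}\|v_n\|_{\cL(B)}>\lambda>0$ for some ball $B$. Then, along a subsequence, there are a scale $(t_n)$ and points $x_n\in B$ such that
$$
|M_{t_n}v_n(x_n)|\geq\frac\lambda2\sqrt{t_n}.
$$
\end{prop}

\begin{proof}
If the conclusion fails, there is $N\geq1$ such that $|M_tv_n|<\frac\lambda2\sqrt t$ on $B$ whenever $n\geq N$ and $t\geq N$. Let
$$
m_n(t):=\big|\{x\in B;\ |v_n(x)|>\lambda\sqrt t\}\big|.
$$
For $n,t\geq N$, we have $|v_n-M_tv_n|>\frac\lambda2\sqrt t$ on this set. Chebyshev's inequality and Lemma \ref{basic}(i) give
$$
m_n(t)\leq\frac{4}{\lambda^2t}\,\|v_n-M_tv_n\|_{L^2}^2\leq C\e^{-2t},
$$
with $C$ independent of $n$ and $t$. For $t\leq N$ we simply use $m_n(t)\leq|B|$. By Rellich's theorem, $m_n(t)\to0$ for each $t>0$. Fubini's theorem and dominated convergence now yield
$$
\int_B\big(\e^{|v_n|^2/\lambda^2}-1\big)\,dx=\int_0^\infty\e^t\,m_n(t)\,dt\longrightarrow0.
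$$
Hence $\|v_n\|_{\cL(B)}\leq\lambda$ for large $n$, against the assumption.
\end{proof}

\subsection{Circular means of an elementary concentration}

For $a\in[0,\infty]$, let
$$
\Pi_a\psi(s):=\psi\big(\min(s,a)\big).
$$
Since $(\Pi_a\psi)'=\mathbf 1_{]0,a[}\,\psi'$, the operator $\Pi_a$ is an orthogonal projection of $\cP$.

\begin{lem}\label{inter}
Let $\underline\alpha$, $\underline\beta$ be scales, $\psi$ a profile, and $\underline x$, $\underline y$ cores such that
$$
a_n:=\frac{-\log|x_n-y_n|}{\alpha_n}\longrightarrow a\in[0,\infty],
$$
where $a_n=\infty$ if $x_n=y_n$. Then, weakly in $\cP$,
\begin{equation}\label{cross}
T^*_{\alpha_n,x_n}T_{\beta_n,y_n}\psi\ \wto\
\begin{cases}
0&\mbox{if $\underline\alpha$ and $\underline\beta$ are orthogonal},\\
\Pi_a\psi&\mbox{if }\underline\beta=\underline\alpha.
\end{cases}
\end{equation}
Furthermore,
\begin{equation}\label{move}
\big\|\nabla\big(T_{\alpha_n,y_n}\Pi_a\psi-T_{\alpha_n,x_n}\Pi_a\psi\big)\big\|_{L^2}\longrightarrow0.
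\end{equation}
\end{lem}

\begin{proof}
The sequence in \eqref{cross} is bounded in $\cP$, so it is enough to find its limit at a point $s>0$, $s\neq a$. By Lemma \ref{basic}(ii), $T_{\beta_n,y_n}\psi=T_{\alpha_n,y_n}\psi_{\mu_n}$ with $\mu_n=\alpha_n/\beta_n$. These functions are bounded in $H^1$, so by \eqref{trace} the term $M_0$ in \eqref{Tstar} contributes $o(1)$. Writing $z_n(\theta)=x_n+\e^{-\alpha_ns}\e^{i\theta}$, we get
$$
T^*_{\alpha_n,x_n}T_{\beta_n,y_n}\psi\,(s)
=\frac1{2\pi}\int_0^{2\pi}\psi_{\mu_n}\Big(\frac{-\log|z_n(\theta)-y_n|}{\alpha_n}\Big)\,d\theta+o(1).
$$
As $s\neq a$, one of the two lengths $|z_n(\theta)-x_n|=\e^{-\alpha_ns}$ and $|x_n-y_n|=\e^{-\alpha_na_n}$ is negligible compared with the other. The triangle inequality gives, for large $n$ and all $\theta$,
$$
\tfrac12\,\e^{-\alpha_n\min(s,a_n)}\leq|z_n(\theta)-y_n|\leq2\,\e^{-\alpha_n\min(s,a_n)}.
$$
Thus the argument of $\psi_{\mu_n}$ tends to $\min(s,a)$, uniformly in $\theta$. If the scales are orthogonal, the mean tends to $0$ by Lemma \ref{basic}(ii). If they are equal, then $\psi_{\mu_n}=\psi$ and the mean tends to $\psi(\min(s,a))$. This proves \eqref{cross}.

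Finally, let $\varphi=\Pi_a\psi$. By Lemma \ref{basic}(iii) and (iv), the square of the norm in \eqref{move} equals
$$
2\|\varphi\|_{\cP}^2-2\,\mathrm{Re}\,\big(T^*_{\alpha_n,x_n}T_{\alpha_n,y_n}\varphi,\varphi\big)_{\cP}.
$$
It tends to $0$ by \eqref{cross}, because $\Pi_a\varphi=\varphi$.
\end{proof}

\subsection{Iteration}

We build the triplets by induction, with bounded cores, together with infinite sets of indices $\N=I_0\supset I_1\supset\cdots$. Write $T_n^{(j)}$ for $T_{\alpha_n^{(j)},x_n^{(j)}}$, so that \eqref{decomp} reads
$$
\rr_n^{(\ell)}=u_n-\sum_{j=1}^{\ell}T_n^{(j)}\psi^{(j)}.
$$
At rank $\ell$ we require that, as $n\to\infty$ in $I_\ell$,
\begin{enumerate}
\item[(a)] the first $\ell$ triplets are pairwise orthogonal;
\item[(b)] equality \eqref{energy} holds;
\item[(c)] $(T_n^{(j)})^*\,\rr_n^{(\ell)}\wto0$ in $\cP$ for $1\leq j\leq\ell$.
\end{enumerate}
For $\ell=0$, with $\rr_n^{(0)}=u_n$, there is nothing to check. Suppose that rank $\ell$ has been reached, abbreviate $\rr_n=\rr_n^{(\ell)}$, and let
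$$
A_\ell:=\limsup_{n\to\infty,\ n\in I_\ell}\|\rr_n\|_{\cL}.
$$
By Lemma \ref{basic}(iii), $(\rr_n)$ is bounded in $H^1$ and $\rr_n\wto0$. In particular $A_\ell<\infty$.

If $A_\ell=0$, then $\ell\geq1$ and the theorem holds along $I_\ell$. Indeed, for $k>\ell$ we take $\psi^{(k)}=0$, $x_n^{(k)}=0$ and $\alpha_n^{(k)}=n^k\sum_{j\leq\ell}\alpha_n^{(j)}$, and each of these scales is orthogonal to all the others. Assume from now on that $A_\ell>0$. We shall extract subsequences from $I_\ell$ finitely many times, and $I_{\ell+1}$ will be the set of indices that remain.

\subsubsection{Extraction of the next profile}

The first $\ell$ cores being bounded, $\rr_n=u_n$ outside a fixed ball. By \eqref{tight} and the triangle inequality, $\limsup\|\rr_n\|_{\cL(B)}>A_\ell/2$ for a large enough ball $B$. After an extraction, Proposition \ref{extract} provides a scale $(t_n)$ and a bounded core $(x_n)$ such that
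\begin{equation}\label{large}
|M_{t_n}\rr_n(x_n)|\geq\frac{A_\ell}{4}\sqrt{t_n}.
\end{equation}
(For the discarded indices, put $t_n=n$ and $x_n=0$.)

We may assume that $t_n/\alpha_n^{(j)}$ has a limit in $[0,\infty]$ for each $j\leq\ell$. If this limit lies in $]0,\infty[$ for some $j$, we choose one such $j$ and set $\underline\alpha=\underline\alpha^{(j)}$. Otherwise we set $\alpha_n=t_n$. In both cases
$$
s_n:=t_n/\alpha_n\longrightarrow c\in\,]0,\infty[,
$$
and, in view of (a), each of the earlier scales is either equal or orthogonal to $\underline\alpha$.

Let $T_n=T_{\alpha_n,x_n}$. The sequence $\psi_n:=T_n^*\rr_n$ is bounded in $\cP$, so we may assume that $\psi_n\wto\psi$ in $\cP$. We take $(\underline\alpha,\underline x,\psi)$ as the triplet of rank $\ell+1$, which gives $\rr_n^{(\ell+1)}=\rr_n-T_n\psi$.

By \eqref{Tstar}, \eqref{trace} and \eqref{large}, we have $|\psi_n(s_n)|\geq\frac{A_\ell}4\sqrt{2\pi s_n}-o(1)$. By \eqref{holder}, $\psi_n(s_n)=\psi_n(c)+o(1)\to\psi(c)$. Consequently
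\begin{equation}\label{lower}
\|\psi\|_{\cP}\geq\frac{|\psi(c)|}{\sqrt c}\geq\frac{\sqrt{2\pi}}{4}A_\ell\geq\frac{A_\ell}{2}.
\end{equation}

\subsubsection{The energy equality}

Lemma \ref{basic}(iii) and (iv) give
\begin{align*}
\|\nabla\rr_n^{(\ell+1)}\|_{L^2}^2
&=\|\nabla\rr_n\|_{L^2}^2-2\,\mathrm{Re}\,(\psi_n,\psi)_{\cP}+\|\psi\|_{\cP}^2\\
&=\|\nabla\rr_n\|_{L^2}^2-\|\psi\|_{\cP}^2+o(1),
\end{align*}
so (b) holds at rank $\ell+1$. They also give $T_n^*\rr_n^{(\ell+1)}=\psi_n-\psi\wto0$, which is (c) for $j=\ell+1$.

\subsubsection{Orthogonality of the triplets}\label{orthostep}

Fix $j\leq\ell$. It remains to show that the new triplet is orthogonal to the $j$-th one, and that
\begin{equation}\label{keep}
(T_n^{(j)})^*\,T_n\psi\wto0,
\end{equation}
since \eqref{keep} carries (c) from $\rr_n$ over to $\rr_n^{(\ell+1)}$. The cores are bounded, so after an extraction
$$
\frac{-\log|x_n^{(j)}-x_n|}{\alpha_n^{(j)}}\longrightarrow a\in[0,\infty].
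$$

If $\underline\alpha$ and $\underline\alpha^{(j)}$ are orthogonal, so are the triplets, and \eqref{keep} is the first case of \eqref{cross}.

If $\underline\alpha=\underline\alpha^{(j)}$, we use in turn Lemma \ref{basic}(iv), \eqref{move} and (c):
\begin{align*}
\|\Pi_a\psi\|_{\cP}^2=(\psi,\Pi_a\psi)_{\cP}
&=\lim_{n\to\infty}\big(\nabla\rr_n,\nabla T_n\Pi_a\psi\big)_{L^2}\\
&=\lim_{n\to\infty}\big(\nabla\rr_n,\nabla T_n^{(j)}\Pi_a\psi\big)_{L^2}\\
&=\lim_{n\to\infty}\big((T_n^{(j)})^*\rr_n,\Pi_a\psi\big)_{\cP}=0.
\end{align*}
Hence $\psi(s)=0$ for $s<a$. Since $\psi\neq0$ by \eqref{lower}, the limit $a$ is finite, and \eqref{caseII} holds. The second case of \eqref{cross}, with $\Pi_a\psi=0$, gives \eqref{keep}. Properties (a), (b) and (c) are now established at rank $\ell+1$.

\subsection{End of the proof}

Suppose that $A_\ell>0$ for every $\ell$. By \eqref{lower} and (b),
$$
\sum_{\ell\geq0}A_\ell^2\leq4\sum_{j\geq1}\|\psi^{(j)}\|_{\cP}^2\leq4\sup_n\|\nabla u_n\|_{L^2}^2<\infty,
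$$
so $A_\ell\to0$. Choose $n_1<n_2<\cdots$ with $n_k\in I_k$. For each $\ell$, this subsequence eventually lies in $I_\ell$. Along it, the triplets are therefore pairwise orthogonal, \eqref{energy} holds for every $\ell$, and $\limsup_k\|\rr_{n_k}^{(\ell)}\|_{\cL}\leq A_\ell$, which gives \eqref{small}. Theorem \ref{main} is proved. \qed

\section{Appendix}

\subsection{Appendix A: Proof of Lemma \ref{basic}}\quad

\smallskip
\noindent(i) For $v\in\cD(\R^2)$ we have $\|v-v(\cdot+h)\|_{L^2}\leq|h|\,\|\nabla v\|_{L^2}$. Averaging over the circle $|h|=\e^{-t}$ gives the inequality. It extends to $H^1$ by density, \eqref{trace} and Fatou's lemma.

\smallskip
\noindent(ii) The identity is read off the definition of $T$. If $\psi'\in\cD(]0,\infty[)$, then $\psi$ is bounded, so $\psi_\mu\to0$ uniformly as $\mu\to\infty$. Such a $\psi$ also vanishes near $0$, so $\psi_\mu=0$ on any given bounded interval when $\mu$ is small. These profiles are dense in $\cP$, and \eqref{holder} gives $|\psi_\mu(s)|\leq|s|^{1/2}\|\psi\|_{\cP}$ for all $\mu$ and all $\psi\in\cP$. The general case follows.

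\smallskip
\noindent(iii) Polar coordinates around $x$, with $r=\e^{-\alpha s}$ in the first integral and $r=\e^{-t}$ in the second, give
\begin{align*}
\|\nabla T\psi\|_{L^2}^2&=\int_0^\infty|\psi'(s)|^2\,ds,\\
\|T\psi\|_{L^2}^2&=\int_0^\infty|\psi_{1/\alpha}(t)|^2\,\e^{-2t}\,dt\leq\|\psi\|_{\cP}^2\int_0^\infty t\,\e^{-2t}\,dt.
\end{align*}
When $\psi'\in\cD(]0,\infty[)$ we have $T\psi\in\cD(\R^2)$, so by density these formulas show that $T$ maps $\cP$ into $H^1$. By (ii) and dominated convergence, $\|T\psi\|_{L^2}\to0$ as $\alpha\to\infty$.

\smallskip
\noindent(iv) By (iii) and the Riesz representation theorem, there is a unique $\chi\in\cP$ such that $(\nabla v,\nabla T\varphi)_{L^2}=(\chi,\varphi)_{\cP}$ for all $\varphi\in\cP$. It satisfies $\|\chi\|_{\cP}\leq\|\nabla v\|_{L^2}$, and $\chi=\psi$ when $v=T\psi$. We must check that $\chi=T^*v$. Given $s>0$, take $\varphi'=\mathbf 1_{]0,s[}$. The function $T\varphi$ is radial around $x$, and its radial derivative equals $-1/(r\sqrt{2\pi\alpha})$ for $\e^{-\alpha s}<r<1$ and $0$ elsewhere. Thus, for $v\in\cD(\R^2)$,
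$$
\chi(s)=-\frac{1}{\sqrt{2\pi\alpha}}\int_0^{2\pi}\!\!\int_{\e^{-\alpha s}}^1\partial_r\big(v(x+r\e^{i\theta})\big)\,dr\,d\theta=T^*v\,(s).
$$
Both $\chi(s)$ and $T^*v(s)$ depend continuously on $v\in H^1$, which ends the proof. \qed

\subsection{Appendix B: Comments on compactness at infinity}

In \cite{BP}, the $L^2$ norm replaces the Orlicz norm in \eqref{tight}. By Rellich's theorem, this amounts to assuming that $\|u_n\|_{L^2}\to0$. The cores may then go to infinity, and negative values of $a$ are allowed in \eqref{caseII}. Our argument covers this setting as well.

\begin{prop}
Theorem \ref{main} remains true if \eqref{tight} is replaced by $\|u_n\|_{L^2}\to0$, provided that $a\in[-\infty,\infty[$ is allowed in \eqref{caseII}.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(iii), every remainder tends to $0$ in $L^2$. For such sequences, Proposition \ref{extract} holds with $B=\R^2$. Indeed, we still have $m_n(t)\to0$ for $t>0$, and the bound $m_n(t)\leq|B|$ is replaced by
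$$
\int_0^N\e^t\,m_n(t)\,dt\leq\e^N\lambda^{-2}\|v_n\|_{L^2}^2\longrightarrow0.
$$
The only new case in the iteration is $a<0$ in Paragraph \ref{orthostep}. Then \eqref{caseII} imposes nothing on the profiles. Moreover $|x_n^{(j)}-x_n|\to\infty$, so $T_n\psi$ vanishes on the ball $B(x_n^{(j)},2)$ for large $n$, and \eqref{keep} holds.
\end{proof}

\end{document}
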